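\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ze}{\mathbb{Z}_{\mathrm{even}}}
\newcommand{\tF}{\mathtt{F}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\tG}{\mathtt{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title[Directed polymers with arbitrary spatial dependence]{Free energy, entropy and second moments for directed polymers with arbitrary spatial dependence}
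\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider directed polymers on $\Z^d$ in an environment that is independent in time and has no Gaussian, product or mixing structure in space. Under a moment condition, which is automatic for bounded potentials, we prove that the normalized partition function satisfies $-\EE[\log W_N]\le C\,\EE[W_N\log W_N]$. This holds in every dimension and at every temperature, with $C$ independent of $N$. For the growth rates of these two quantities we prove a converse, up to a logarithm. In particular, the free energy $\tF$ and the moment exponents $\tF_p$, $p>1$, satisfy $|\tF|\le C_p\tF_p$, which is one half of a comparison expected by Junk and Lacoin. In dimension $2$ we obtain $\tF_2^{1+o(1)}\le|\tF|\le C\tF_2$ for every weak environment with non-negative correlations. In dimension $d\ge3$ we determine when such environments give $\tF<0$ at arbitrarily weak disorder.
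\end{abstract}

\maketitle

\section{Introduction and main results}

A directed polymer is a random walk reweighted by a random medium that is refreshed at each time step. The model goes back to Huse and Henley \cite{HH85}, and \cite{Com17} is a general reference. In this article the values of the medium at a given time may depend on each other in an essentially arbitrary way.

Let $(S_n)_{n\ge0}$ be the simple random walk on $\Z^d$, with transition kernel $P$ and with law $\bP_x$ when started at $x$. An \emph{environment} is a family of positive random weights $(w_{n,x})_{n\ge1,x\in\Z^d}$ with $\EE[w_{n,x}]=1$. We always assume that the \emph{slices} $(w_{n,x})_{x\in\Z^d}$, $n\ge1$, are i.i.d., and that the law of a slice is translation invariant. We write $(w_x)_{x\in\Z^d}$ for a generic slice. In the usual parametrization, $w_{n,x}=\e^{\beta\omega(n,x)}/\EE[\e^{\beta\omega(n,x)}]$, where $\beta$ is the inverse temperature.

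The polymer measure gives the path $S$ a weight proportional to $\prod_{n\le N}w_{n,S_n}$. Its partition functions are
\[
W_N(x):=\bE_x\Big[\prod_{n=1}^Nw_{n,S_n}\Big],\qquad W_N:=W_N(0),\qquad W_N(a):=\sum_xa(x)W_N(x),
\]
where $a\ge0$ is a finitely supported function.

\subsection{Free energy and moments of the partition function}

We compare three growth rates, where $p\in(1,2]$:
\[
\tF:=\lim_{N\to\infty}\frac{\EE[\log W_N]}N,\qquad
\tH:=\lim_{N\to\infty}\frac{\EE[W_N\log W_N]}N,\qquad
\tF_p:=\lim_{N\to\infty}\frac{\log\EE[W_N^p]}N .
\]
Jensen's inequality gives $\tF\le0\le\tH\le\tF_p/(p-1)$. The \emph{free energy} $\tF$ describes a typical environment, and $\tF<0$ is the signature of localization, see \cite{Com17}. The \emph{entropy rate} $\tH$ is the growth rate of $W_N$ under the size-biased law $W_N\,\mathrm d\mathbb P$. The rate $\tF_2$ only involves the covariance $V(x):=\mathrm{Cov}(w_0,w_x)$, since
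\begin{equation}\label{eq:second}
\EE[W_N^2]=\bE_0\Big[\prod_{n=1}^N\big(1+V(S_{2n})\big)\Big].
\end{equation}
The question is how much $\tH$ and $\tF_p$ say about $\tF$.

\subsubsection{With i.i.d.\ or Gaussian disorder}

For i.i.d.\ disorder with exponential moments, the known comparisons are the following.

\begin{theoremalpha}\label{thm:A}
\begin{enumerate}[label=(\roman*)]
\item In dimension $d=2$, $|\tF|\asymp\tF_2$ as $\beta\downarrow0$. This is proved in \cite{BCT25,BN26}, following \cite{Lac10,BL17}.
\item In dimension $d\ge3$, $|\tF|\le C_p\sqrt{\tF_p}$ near the critical point $\beta_c$, see \cite{Lac25} and \cite[Prop.~3.4]{JL26}.
\end{enumerate}
\end{theoremalpha}

Junk and Lacoin expect $|\tF|$ and $\tF_p$ to be comparable as $\beta\downarrow\beta_c$ when $1<p<1+2/d$, see \cite[Eq.~(1.4)]{JL26}.

Gaussian environments with spatial correlations were studied in \cite{Lac11,CRW26a}. For summable and critical correlations in the plane, Berger and Cottini \cite{BC26} found the exponential rate of the free energy.

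\begin{theoremalpha}\label{thm:B}
Let $d=2$. Let $\omega$ be Gaussian with spatial covariance $h=h_0*h_0$, where $h_0\ge0$ and $h(0)=1$. Then, as $\beta\downarrow0$,
\[
-\log|\tF|\sim
\begin{cases}
\pi\,\Sigma_h^{-1}\beta^{-2}&\text{if }\Sigma_h:=\sum_{x\in\Ze^2}h(x)<\infty,\\[2pt]
\big((a+2)2^{\frac{a-1}2}z_a/\beta\big)^{\frac2{a+2}}&\text{if }h(x)\sim|x|^{-2}(\log|x|)^a,\ a>-1.
\end{cases}
\]
Here $\Ze^d$ is the set of sites with even coordinate sum, and $z_a$ is the first positive zero of the Bessel function $J_{-1/(a+2)}$.
\end{theoremalpha}

The critical window of that model has since been treated in \cite{CRW26b}. Berger and Cottini point out that their proof needs only second moments, and they expect this principle to apply more widely.

In the Gaussian case there is also an exact inequality. Chen \cite{Che23} proved that $p\mapsto p^{-1}\log\EE[\e^{pf}]$ is convex whenever $f$ is a convex function of a Gaussian vector; this is applied to polymers in \cite{CNZ26}. For $f=\log W_N$, the tangent at $p=1$ gives
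\begin{equation}\label{eq:chen}
-\EE[\log W_N]\le\EE[W_N\log W_N]\qquad\text{(Gaussian disorder).}
\end{equation}

\subsubsection{With arbitrary spatial dependence}

The results above rely either on independence in space or on Gaussian calculus. We use neither. For a finitely supported probability measure $\mu$ on $\Z^d$, set
\[
U_\mu:=\sum_x\mu(x)(w_x-1),\qquad\psi_x:=w_x+w_x^{-1}.
\]

\begin{assumption}\label{as:K}
There is $K\ge2$ such that $\EE[|U_\mu|^j\psi_x]\le K\,\EE[|U_\mu|^j]$ for all $\mu$, all $x$ and $j\in\{1,2\}$.
\end{assumption}

This assumption is in force throughout. Appendix~\ref{app} checks it in the following cases, with $K$ bounded when $\beta$ is bounded.
\begin{enumerate}[label=(E\arabic*)]
\item The field $\omega$ is bounded, with any spatial dependence.
\item The field $\omega$ is Gaussian, with any spatial covariance $h$.
\item The field is a moving average $\omega(n,x)=\sum_yh_0(x-y)\hat\omega(n,y)$, with $h_0\ge0$ and $\sum h_0^2=1$. The $\hat\omega$ are i.i.d., centred, of variance one and with all exponential moments. This includes i.i.d.\ disorder.
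\end{enumerate}

Our main result is that \eqref{eq:chen} holds for all these environments, up to a constant.

\begin{theorem}\label{thm:main}
For every $d\ge1$, every $N\ge1$ and every finitely supported probability measure $\mu$,
\[
-\EE\big[\log W_N(\mu)\big]\le18K^4\,\EE\big[W_N(\mu)\log W_N(\mu)\big].
\]
In particular, $|\tF|\le18K^4\,\tH\le\frac{18K^4}{p-1}\,\tF_p$ for every $p\in(1,2]$.
\end{theorem}

This removes the square root in Theorem~\ref{thm:A}(ii), and so proves one of the two inequalities expected in \cite{JL26}. With $p=2$ it gives the bound $|\tF|\le C\tF_2$ of \cite{BN26}, now at all temperatures and without independence in space. Our second result shows that Theorem~\ref{thm:main} is always sharp up to a logarithm.

\begin{theorem}\label{thm:converse}
There is $C=C(d,K)$ such that, if $\tF<0$,
\[
\frac{|\tF|}{18K^4}\le\tH\le C\,|\tF|\log\Big(2+\frac1{|\tF|}\Big).
\]
If $\tF=0$, then $\EE[W_N^p]\le C_{p,d}\,N$ for all $N\ge1$ and $1<p<1+2/d$. Hence, for $p\in(1,2]$ with $p<1+2/d$, the conditions $\tF=0$, $\tH=0$ and $\tF_p=0$ are equivalent.
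\end{theorem}

\subsection{Weak disorder and second moments}

The remaining results concern high temperatures.

\begin{assumption}\label{as:L}
We have $V\ge0$, and there is $\eps\in(0,1)$ such that $\EE[|U_\mu|^3\psi_x]\le\eps\,\EE[U_\mu^2]$ for all $\mu$ and $x$.
\end{assumption}

In (E1)--(E3), the inequality in Assumption~\ref{as:L} holds with $\eps=O(\beta)$. Taking $\mu=\delta_0$ and using \eqref{eq:second}, we see that it implies $\tF_2\le V(0)\le\eps^2$.

\subsubsection{The critical dimension $d=2$}

In the plane, the second moment determines the exponential rate of the free energy, whatever the law of the environment and the shape of its covariance.

\begin{theorem}\label{thm:2d}
Let $d=2$ and $\delta>0$. There is $\eps_0=\eps_0(\delta)>0$ such that every environment satisfying Assumption~\ref{as:L} with $\eps\le\eps_0$ has
\[
\tF_2^{\,1+\delta}\le|\tF|\le18K^4\,\tF_2 .
\]
\end{theorem}

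We say that a family of environments indexed by $\beta$ has \emph{profile} $h$ if, as $\beta\downarrow0$, it satisfies Assumption~\ref{as:L} with $\eps\to0$, and $V(x)=(1+o(1))\beta^2h(x)$ uniformly in $x$. The moving averages (E3) have their covariance as profile. So does every two-valued field $\omega$ with non-negative covariance, however dependent it is.

\begin{corollary}\label{cor:B}
Let $h$ be as in Theorem~\ref{thm:B}. The asymptotics of that theorem hold for every family of environments with profile $h$.
\end{corollary}

\subsubsection{The case of dimension $d\ge3$}

For a covariance $g$, let
\[
\tG(g):=\lim_{N\to\infty}\frac1N\log\bE_0\Big[\e^{\sum_{n\le N}g(S_{2n})}\Big].
\]
This is the rate $\tF_2$ of the Gaussian environment whose log-weights have covariance $g$. The next result answers a question from \cite[\S1.3.4]{BC26}, which asks for the decay of correlations that makes the critical point vanish.

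\begin{theorem}\label{thm:3d}
Let $d\ge3$, and let Assumption~\ref{as:L} hold with $\eps$ smaller than a universal constant. If $\tG(V)=0$ then $\tF=0$, and if $\tG(V/d)>0$ then $\tF<0$.

In particular, consider a family whose profile $h$ is comparable to a non-increasing function of $|x|$. If $h(x)=O(|x|^{-2})$, then $\tF=0$ for all small $\beta$. Otherwise, $\tF<0$ for all small $\beta>0$.
\end{theorem}

\subsection{Further comments}

\subsubsection{On the proofs}

The proof of \eqref{eq:chen} shifts the environment by a deterministic amount at each step, which is possible because it is Gaussian. We instead treat a whole slice as a single coordinate and transport it by the maximal coupling. Convexity allows us to average over this coupling, and the cost then becomes quadratic in $U_\mu$. This averaging device comes from Marton's proof \cite{Mar96} of Talagrand's convex distance inequality, see also \cite{GRST17}. The new ingredient is an interpolation inequality between $\EE\log W_N$ and $\|W_N\|_p$ that propagates from one slice to the next (Proposition~\ref{prop:interp}). Its proof uses neither translation invariance nor the geometry of $\Z^d$.

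The converse adapts the counting argument by which Junk \cite{Jun22} found the exponent $1+2/d$. We replace independence in space by the superadditivity of $y\mapsto(y-2)_+$. In Theorem~\ref{thm:2d}, the idea of combining hypercontractivity with a chaos of degree $(\log\log t)^2$ is taken from \cite{BC26}.

\subsubsection{About Assumption~\ref{as:K}}

Some control of small weights is necessary. Let each slice be constant in space, equal to $\e^{-M}$ or $2-\e^{-M}$ with probability $1/2$ each. Then $\tF_2\le\log2$, while $|\tF|\to\infty$ as $M\to\infty$.

\subsubsection{What is left open}

We do not know whether the logarithm in Theorem~\ref{thm:converse} can be removed. We do not prove the other inequality expected in \cite{JL26}, namely $\tF_p\le C|\tF|$ for fixed $p$. The lower bound in Theorem~\ref{thm:2d} does not reach the precision that \cite{BCT25} obtains for i.i.d.\ disorder.

\section{Some preliminaries: convexity and replacement of slices}

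\subsection{Convexity}

Assumption~\ref{as:K} with $\mu=\delta_0$ and $j=1$ gives $\EE[w_0^2]\le2K+1$ and $\EE[1/w_0]<\infty$. By the Markov property,
\begin{equation}\label{eq:markov}
W_{N+M}(\mu)=W_N(\mu)\,W'_M(\mu_N),
\end{equation}
where $\mu_N$ is the endpoint law of the polymer at time $N$ and $W'$ is built from the later slices. If $\varphi$ is convex, then $\EE[\varphi(W_N)]$ is non-decreasing in $N$, and $\EE[\varphi(W_N(\mu))]\le\EE[\varphi(W_N)]$ by translation invariance. It follows that $-\EE[\log W_N]$, $\log\EE[W_N^p]$ and $H_N:=\EE[W_N\log W_N]$ are subadditive. So the three rates exist, and $\tH\le H_N/N$ for every $N$.

We write $Y_\mu:=1+U_\mu$. By Jensen's inequality,
\begin{equation}\label{eq:Y}
Y_\mu^{-1}\le\sum_x\mu(x)w_x^{-1},\qquad \max(1,Y_\mu,Y_\mu^{-1})\le\sum_x\mu(x)\psi_x .
\end{equation}

\subsection{Replacement of slices}

The next lemma is a Lindeberg argument, in the spirit of the comparison theorem of \cite{CFG96}.

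\begin{lemma}\label{lem:compare}
Let $w,w'$ satisfy Assumption~\ref{as:L} with the same $\eps$, and let their covariances satisfy $(1-\eps)V\ge(1+\eps)V'$ pointwise. Then $\tF\le\tF'$.
\end{lemma}

\begin{proof}
For $u>-1$ we have $|\log(1+u)-u+\frac12u^2|\le\frac13|u|^3\max(1,\frac1{1+u})$. By \eqref{eq:Y} and Assumption~\ref{as:L},
\[
\Big|\EE[\log Y_\mu]+\tfrac12\EE[U_\mu^2]\Big|\le\tfrac\eps3\,\EE[U_\mu^2],\qquad \EE[U_\mu^2]=\sum_{x,y}\mu(x)\mu(y)V(x-y).
\]
The same holds for $w'$. Hence $\EE[\log Y_\mu]\le\EE[\log Y'_\mu]$ for every $\mu$.

Now replace the slices of $w$ by those of $w'$, one at a time. Given all the other slices, the partition function is a constant times $Y_\mu$ (or $Y_\mu'$) for some finitely supported $\mu$. So each replacement can only increase $\EE[\log W_N]$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Two key estimates}

We deduce all our results from two propositions, which are proved in Sections~\ref{sec:interp} and~\ref{sec:tail}.

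\begin{proposition}\label{prop:interp}
Let $p\in(1,2]$, and define $\theta\in(0,1)$ by $\frac{1-\theta}\theta=18K^4\frac p{p-1}$. For all $N\ge0$ and all finitely supported $a,b\ge0$ with $ab\not\equiv0$,
\begin{equation}\label{eq:interp}
\log\sum_xa(x)^\theta b(x)^{1-\theta}\le\theta\,\EE[\log W_N(a)]+(1-\theta)\log\|W_N(b)\|_p .
\end{equation}
\end{proposition}

For $R=1$ or $R$ even, let $\sigma_R$ be the uniform measure on $[0,R)^d\cap\Ze^d$. In particular $\sigma_1=\delta_0$.

\begin{proposition}\label{prop:tail}
There is $A=A(d)\ge1$ with the following property. Let $R$ be as above, let $n\ge R^2$ be even and let $v\ge1$. If $|\tF|\le R^{-2}v^{-2/d}$, then
\[
\EE\big[(W_n(\sigma_R)-v)_+\big]\le A\,n\,R^{-2}v^{-2/d}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Taking $a=b=\mu$ in \eqref{eq:interp} gives
\[
-\EE[\log W_N(\mu)]\le\frac{18K^4}{p-1}\log\EE[W_N(\mu)^p].
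\]
Since $W_N(\mu)$ has mean one and is square integrable, letting $p\downarrow1$ gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

Suppose first that $\tF=0$. Proposition~\ref{prop:tail} with $R=1$ then applies to every $v\ge1$. For even $n$ and $1<p<1+2/d$,
\[
\EE[W_n^p]=p(p-1)\int_0^\infty v^{p-2}\,\EE[(W_n-v)_+]\,\mathrm dv\le C_{p,d}\,n .
\]
Odd $n$ follow by monotonicity. Together with Theorem~\ref{thm:main}, this gives the stated equivalences.

Suppose now that $\tF<0$. The lower bound on $\tH$ is Theorem~\ref{thm:main}. If $|\tF|>1/(8A)$, the upper bound follows from $\tH\le H_1\le\log(2K+1)$. Otherwise, set $v:=|\tF|^{-d/2}$ and $n:=2\lfloor1/(8A|\tF|)\rfloor$. Proposition~\ref{prop:tail} gives $\EE[(W_n-v)_+]\le1/4$.

Let $\tau:=\inf\{k:W_k\ge2v\}$ and $T:=\tau\wedge n$. On $\{\tau\le n\}$ we have $W_T\le2(W_T-v)_+$. By optional stopping, $\EE[W_T\ind_{\{\tau\le n\}}]\le1/2$. We apply \eqref{eq:markov} at time $T$ and use convexity to get
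\[
H_n\le\EE[W_T\log W_T]+\EE[W_T\ind_{\{\tau\le n\}}]\,H_n\le\log\EE[W_T^2]+\tfrac12H_n .
\]
Since $W_{T-1}<2v$,
\[
\EE[W_T^2]\le4v^2\sum_{k\le n}\EE[(W_k/W_{k-1})^2]\le4v^2n(2K+1).
\]
Therefore $\tH\le H_n/n\le\frac2n\log(4v^2n(2K+1))\le C|\tF|\log(1/|\tF|)$. \qed

\subsection{Proof of Theorem~\ref{thm:2d}}

The upper bound is Theorem~\ref{thm:main}. For the lower bound we may assume $\delta<1$ and $\tF_2>0$. We prove that $|\tF|\ge\tF_2^{1+2\delta}$, which suffices because $\delta$ is arbitrary. All limits below are taken as $\eps\to0$, uniformly in the environment. Set
\[
t:=\lceil\tF_2^{-1-\delta}\rceil,\qquad k:=\lceil(\log\log t)^2\rceil,\qquad n:=2kt,\qquad R:=2\lceil\sqrt t/2\rceil .
\]
Note that $t\to\infty$, since $\tF_2\le\eps^2$. Let $\Gamma_t:=\sum_{m=1}^tP^{2m}$, acting on $\ell^2(\Ze^2)$. We identify functions with multiplication operators. The two claims that follow are proved in Section~\ref{sec:claims}.

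\begin{claim}\label{cl:one}
There is $\eta=\eta(\delta)\in(0,1)$ such that $\|\sqrt V\,\Gamma_t\sqrt V\|\ge1+2\eta$ for $\eps$ small enough.
\end{claim}

\subsubsection{Reduction to a Gaussian environment}

Choose $\rho\le\frac{1+\eta}{1+2\eta}$ so that $g:=\rho V$ satisfies
\begin{equation}\label{eq:normg}
\|\sqrt g\,\Gamma_t\sqrt g\|=1+\eta .
\end{equation}
Let $w'$ be the Gaussian environment whose log-weights have covariance $g$. It satisfies Assumption~\ref{as:L} with parameter $O(\eps)$, by Appendix~\ref{app}. Its covariance is $V'=\e^g-1\le\e^{\eps^2}\rho V$. Hence $\tF\le\tF'$ for small $\eps$, by Lemma~\ref{lem:compare}.

Let $W:=W'_n(\sigma_R)$, and let $X_j$ be its projection on the $j$-th Wiener chaos. With $S,S'$ independent walks started from $\sigma_R$,
\begin{equation}\label{eq:aj}
a_j:=\EE[X_j^2]=\frac1{j!}\,\bE\Big[\Big(\sum_{m=1}^ng(S_m-S'_m)\Big)^j\Big].
\end{equation}

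\begin{claim}\label{cl:two}
There is a universal constant $C$ such that, for $\eps$ small enough,
\[
a_j\le(Ck\log t)^j\quad\text{for all }j\ge0,\qquad a_k\ge\frac{(1+\eta)^k}{C\log t}.
\]
\end{claim}

\subsubsection{Conclusion}

The variable $X_k^2$ belongs to the sum of the chaoses of degree at most $2k$. Hypercontractivity \cite[Ch.~5]{Jan97} gives $\|X_k\|_4^2\le3^ka_k$. Therefore
\[
\EE[X_k^2W]\le\|X_k\|_4^2\Big(\sum_{j\le2k}a_j\Big)^{1/2}\le\frac b4\,a_k,\qquad b:=4\cdot3^k\sqrt{2k+1}\,(Ck\log t)^k=t^{o(1)}.
\]
Suppose that $|\tF'|\le1/(R^2b)$. By Proposition~\ref{prop:tail}, $\EE[(W-v)_+]\le2Ak/v$ for $1\le v\le b$. Hence
\[
\EE[(W\wedge b)^2]\le2\int_0^b\EE[(W-v)_+]\,\mathrm dv\le2+4Ak\log b .
\]
We split $a_k=\EE[X_kW]$ according to whether $|X_k|\le b$, and obtain
\begin{align*}
a_k&\le\EE\big[|X_k|(W\wedge b)\big]+b\,\EE[(W-b)_+]+\tfrac1b\EE[X_k^2W]\\
&\le\sqrt{a_k(2+4Ak\log b)}+2Ak+\tfrac14a_k .
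\end{align*}
Thus $a_k\le C'k\log b=O(k^3)$. For large $t$, this contradicts the lower bound in Claim~\ref{cl:two}. We conclude that $|\tF|\ge|\tF'|>1/(R^2b)=t^{-1-o(1)}$, which is at least $\tF_2^{1+2\delta}$ for small $\eps$. \qed

\subsection{Proof of Corollary~\ref{cor:B}}

Fix $\delta\in(0,1)$. For small $\beta$, Lemma~\ref{lem:compare} places $\tF$ between the free energies of the Gaussian model with covariance $h$ at inverse temperatures $(1+\delta)\beta$ and $(1-\delta)\beta$. Apply Theorem~\ref{thm:B} and let $\delta\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{thm:3d}}

By \eqref{eq:second}, $\tF_2\le\tG(V)$. So $\tG(V)=0$ implies $\tF=0$, by Theorem~\ref{thm:main}.

Conversely, suppose that $\tF=0$. Let $w'$ be the Gaussian environment whose log-weights have covariance $\frac34V$. For small $\eps$, Lemma~\ref{lem:compare} gives $\tF'=0$. By Theorem~\ref{thm:converse}, $\tF'_p=0$ for $p=1+\frac4{3d}$. The Mehler transform with parameter $\sqrt{p-1}$ maps $W'_N$ to the Gaussian partition function with covariance $(p-1)\frac34V=V/d$. It is a contraction from $L^p$ to $L^2$ \cite[Ch.~5]{Jan97}. Hence $\tG(V/d)=0$.

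It remains to decide when $\tG(\lambda h)=0$ for small $\lambda>0$. Confining the walk to a ball of radius $r$ gives $\tG(\lambda h)\ge\lambda\min_{|x|\le r}h(x)-Cr^{-2}$. If $|x|^2h(x)$ is unbounded, then for every $\lambda>0$ this is positive for some $r$.

If instead $h(x)=O(|x|^{-2})$, let $\phi(x):=(r^2+|x|^2)^{-1/4}$. Since $d\ge3$, we have $\Delta\phi\le-\frac14(r^2+|x|^2)^{-1}\phi$. Fix $r$ large. A Taylor expansion then gives $\e^{\lambda h}P^2\phi\le\phi$ for small $\lambda$. Iterating, and using $\phi(S_{2N})\ge cN^{-1/2}$, we get $\bE_0[\e^{\lambda\sum_{n\le N}h(S_{2n})}]=O(\sqrt N)$. So $\tG(\lambda h)=0$. \qed

\section{Strategy and main steps of the proof of Proposition~\ref{prop:interp}}\label{sec:interp}

We argue by induction on $N$. In the first slice, we give $a$ the weights $w$, and we give $b$ modified weights $\hat w$ that are an average of transported copies of $w$. The modification must not increase the $L^p$ norm in \eqref{eq:interp}. It must also be favourable enough to compensate for the loss $\EE[\log Y_\mu]\le0$.

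\subsection{The transport of one slice}

Fix a finitely supported probability measure $\mu$, and write $U=U_\mu$ and $Y=Y_\mu$. Assume for now that $U$ is not almost surely zero. For a function $\varphi$ of the slice, set
\[
\bar\EE[\varphi]:=\frac{\EE[U_+\varphi]}{\EE[U_+]},\qquad Q\varphi:=(Y\wedge1)\,\varphi+U_-\,\bar\EE[\varphi],\qquad \mathcal T\varphi:=Q(Y^{-1/p}\varphi).
\]
The operator $Q$ is positive and $Q1=1$. Since $\EE[U_-]=\EE[U_+]$,
\begin{equation}\label{eq:Q}
\EE[Q\varphi]=\EE[Y\varphi].
\end{equation}
In other words, $Q$ is the kernel of the maximal coupling between the law of the slice and its size-biased version. By Jensen's inequality and \eqref{eq:Q}, for $\varphi\ge0$,
\begin{equation}\label{eq:contraction}
\EE[(\mathcal T\varphi)^p]\le\EE[Q(Y^{-1}\varphi^p)]=\EE[\varphi^p].
\end{equation}
If $U=0$ almost surely, we let $\mathcal T$ be the identity.

\begin{lemma}\label{lem:step}
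With $\hat w_x:=\mathcal Tw_x$ and $\theta$ as in Proposition~\ref{prop:interp},
\[
\EE\Big[\log\sum_x\mu(x)\,w_x^\theta\,\hat w_x^{1-\theta}\Big]\ge0 .
\]
\end{lemma}

\begin{proof}
The case $U=0$ is trivial. Otherwise, let $\kappa:=1-1/p$ and $Z:=\sum_x\mu(x)\hat w_x=Q(Y^\kappa)$. Define the random probability measures
\[
\pi(x):=\mu(x)w_x/Y,\qquad\hat\pi(x):=\mu(x)\hat w_x/Z .
\]
Jensen's inequality under $\hat\pi$ gives
\begin{equation}\label{eq:three}
\begin{split}
\log\sum_x\mu(x)w_x^\theta\hat w_x^{1-\theta}
&\ge\log Z+\theta\sum_x\hat\pi(x)\log\frac{w_x}{\hat w_x}\\
&=(1-\theta)\log Z+\theta\log Y-\theta\,\mathrm{Ent}(\hat\pi\,|\,\pi),
\end{split}
\end{equation}
where $\mathrm{Ent}$ denotes relative entropy. We bound the three terms in turn.

\smallskip
\textbullet\ \emph{The gain.} By concavity and \eqref{eq:Q}, $\EE[\log Z]\ge\kappa\,\EE[Q(\log Y)]=\kappa\,\EE[Y\log Y]$. Let $m:=\max(1,Y)$. Taylor's formula gives $Y\log Y-U\ge U^2/(2m)$. By \eqref{eq:Y} and Assumption~\ref{as:K}, $\EE[U^2m]\le K\,\EE[U^2]$. The Cauchy--Schwarz inequality then yields
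\[
\EE[\log Z]\ge\frac\kappa2\,\frac{\EE[U^2]^2}{\EE[U^2m]}\ge\frac\kappa{2K}\,\EE[U^2].
\]

\textbullet\ \emph{The loss.} We have $-\log Y\le Y^{-1}-1=-U+U^2/Y$. So $\EE[\log Y]\ge-K\,\EE[U^2]$, again by \eqref{eq:Y} and Assumption~\ref{as:K}.

\smallskip
\textbullet\ \emph{The transport cost.} Let $\bar w_x:=\bar\EE[Y^{-1/p}w_x]$. Under $\bar\EE$ we have $Y>1$. Assumption~\ref{as:K} with $j=1$ therefore gives
\[
\bar w_x\le\frac{\EE[|U|w_x]}{\frac12\EE|U|}\le2K .
\]
On $\{Y\ge1\}$, $\hat w$ is proportional to $w$, so $\hat\pi=\pi$. On $\{Y<1\}$, we have $\hat w_x=Y^\kappa w_x+|U|\bar w_x$, and
\[
Z=Y^{1+\kappa}+(1-Y)\,\bar\EE[Y^\kappa]\ge Y^2+1-Y\ge\tfrac34 .
\]
On this event, $\hat\pi=(1-s)\pi+s\bar\pi$ for some $s\in[0,1]$ and some probability measure $\bar\pi$, with $s\bar\pi(x)=|U|\mu(x)\bar w_x/Z$. Relative entropy is bounded by the $\chi^2$ divergence, so
\[
\mathrm{Ent}(\hat\pi\,|\,\pi)\le s^2\sum_x\frac{\bar\pi(x)^2}{\pi(x)}=\frac{U^2Y}{Z^2}\sum_x\mu(x)\frac{\bar w_x^2}{w_x}\le8K^2\,U^2\sum_x\frac{\mu(x)}{w_x}.
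\]
Hence $\EE[\mathrm{Ent}(\hat\pi\,|\,\pi)]\le8K^3\,\EE[U^2]$.

\smallskip
Altogether, the expectation of \eqref{eq:three} is at least $\big((1-\theta)\frac\kappa{2K}-9K^3\theta\big)\EE[U^2]$. This vanishes by the choice of $\theta$.
\end{proof}

\subsection{The induction}

For $N=0$, \eqref{eq:interp} is H\"older's inequality. Assume that it holds for $N$, and let $a':=aP$ and $b':=bP$. Write $w$ for the first slice, and $W'_N$ for the partition function built from the next $N$ slices. Then $W_{N+1}(a)=W'_N(a'w)$ and $W_{N+1}(b)=W'_N(b'w)$. For a deterministic $f\ge0$, put
\[
\mathcal A(f):=\EE[\log W'_N(f)],\qquad\mathcal B(f):=\|W'_N(f)\|_p .
\]
By H\"older's inequality, $(a')^\theta(b')^{1-\theta}\ge(a^\theta b^{1-\theta})P$. Therefore
\[
M:=\sum_xa'(x)^\theta b'(x)^{1-\theta}\ge\sum_xa(x)^\theta b(x)^{1-\theta}.
\]
Let $\mu:=(a')^\theta(b')^{1-\theta}/M$, and let $\mathcal T$ and $\hat w$ be associated with this $\mu$. For each value of the first slice, we apply the induction hypothesis to the pair $(a'w,b'\hat w)$:
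\[
\log M+\log\sum_x\mu(x)w_x^\theta\hat w_x^{1-\theta}\le\theta\,\mathcal A(a'w)+(1-\theta)\log\mathcal B(b'\hat w).
\]

We now take expectations. By Lemma~\ref{lem:step}, the left-hand side has mean at least $\log M$. On the right-hand side, $\EE[\mathcal A(a'w)]=\EE[\log W_{N+1}(a)]$. The function $\mathcal B$ is convex and positively homogeneous, so $\mathcal B(b'\hat w)\le\mathcal T[\mathcal B(b'w)]$. By Jensen's inequality and \eqref{eq:contraction},
\[
\EE[\log\mathcal B(b'\hat w)]\le\frac1p\log\EE[\mathcal B(b'w)^p]=\log\|W_{N+1}(b)\|_p .
\]
This proves \eqref{eq:interp} for $N+1$. \qed

\section{Proof of the tail estimate: Proposition~\ref{prop:tail}}\label{sec:tail}

In this section, constants depend only on $d$. We write $\mathcal M(\Lambda)$ for the set of probability measures on $\Lambda\cap\Ze^d$.

\subsection{A finite-volume criterion}

The following coarse-graining bound is classical, see \cite{Lac10,BCT25}. We include the proof to show that it needs no independence in space.

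\begin{lemma}\label{lem:coarse}
There is $\zeta\in(0,1)$ with the following property. Let $N$ be even and $\ell:=2\lceil\sqrt N\rceil$. If $\EE[W_N(\mu)^{1/2}]\le\zeta$ for all $\mu\in\mathcal M([0,\ell)^d)$, then $\tF\le-1/N$.
\end{lemma}

\begin{proof}
Let $B_z:=\ell z+[0,\ell)^d$. By Hoeffding's inequality, $\bP_x(S_N\in B_z)\le r_z:=2\e^{-2(|z|_\infty-1)_+^2}$ for $x\in B_0$. So the part of $W_N(\mu)$ coming from paths that end in $B_z$ has half-moment at most $\zeta\wedge\sqrt{r_z}$. Fix $\zeta$ so that $\sum_z\zeta\wedge\sqrt{r_z}\le\e^{-1}$.

Decompose $W_{mN}$ according to the cubes visited at times $N,2N,\dots,mN$. Subadditivity of the square root and independence in time give $\EE[W_{mN}^{1/2}]\le\e^{-m}$. Jensen's inequality concludes the proof.
\end{proof}

\subsection{The loss in one block}

Let $q:=\EE[(W_n(\sigma_R)-v)_+]\le1$. Suppose, for a contradiction, that $q>AnR^{-2}v^{-2/d}$, where $A$ will be chosen large.

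Tile $\Z^d$ by cubes $B$ of side $R$, and let $\sigma_B$ be the corresponding translates of $\sigma_R$. Put $s:=0$ if $R=1$, and $s:=dR^2$ otherwise. By the local limit theorem, there is $c_0\in(0,1]$ such that
\[
\nu P^s\ge c_0\sum_B\nu(B)\,\sigma_B\qquad\text{for all }\nu\in\mathcal M(\Z^d).
\]

Let $\Lambda$ be a union of $J\le c_0v/2$ of these cubes, and let $\nu\in\mathcal M(\Lambda)$. The function $y\mapsto(y-2)_+$ is superadditive on $[0,\infty)$ and convex. Using these two properties in turn,
\begin{align*}
\EE\big[(W_n(\nu P^s)-2)_+\big]&\ge\sum_{B\subset\Lambda}\EE\big[(c_0\nu(B)W_n(\sigma_R)-2)_+\big]\\
&\ge c_0\,\EE\big[(W_n(\sigma_R)-2J/c_0)_+\big]\ge c_0q .
\end{align*}
Note that the joint law of the variables $W_n(\sigma_B)$ has played no role.

If $Y\ge0$ has mean one, then $1-\EE[\sqrt Y]=\frac12\EE[(\sqrt Y-1)^2]\ge\frac14\EE[(Y-2)_+]$. Averaging out the first $s$ slices by Jensen's inequality, we obtain
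\begin{equation}\label{eq:block}
\EE[W_{s+n}(\nu)^{1/2}]\le\EE[W_n(\nu P^s)^{1/2}]\le1-c_0q/4\qquad\text{for all }\nu\in\mathcal M(\Lambda).
\end{equation}

\subsection{Conclusion}

Let $m:=\lceil\frac4{c_0q}\log\frac2\zeta\rceil$ and $N:=m(s+n)$. Then $N$ is even and $R^2\le N\le C_1n/q$. Let $\ell$ be as in Lemma~\ref{lem:coarse}. Choose $C_2$ so that a walk started in $[0,\ell)^d$ leaves $[-C_2\sqrt N,C_2\sqrt N]^d$ before time $N$ with probability at most $\zeta^2/4$. Let $\Lambda$ be the union of the cubes $B$ that meet this box. Their number satisfies
\[
J\le C_3(N/R^2)^{d/2}\le C_3(C_1/A)^{d/2}\,v\le c_0v/2,
\]
provided $A$ is large enough.

Fix $\mu\in\mathcal M([0,\ell)^d)$, and write $W_N(\mu)=W^{\mathrm{in}}+W^{\mathrm{out}}$. Here $W^{\mathrm{in}}$ collects the paths that are in $\Lambda$ at all multiples of $s+n$. Then $\EE[W^{\mathrm{out}}]\le\zeta^2/4$, and \eqref{eq:block} applies to each of the $m$ blocks of $W^{\mathrm{in}}$. Therefore
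\[
\EE[W_N(\mu)^{1/2}]\le(1-c_0q/4)^m+\zeta/2\le\zeta .
\]
By Lemma~\ref{lem:coarse}, $|\tF|\ge q/(C_1n)>(A/C_1)R^{-2}v^{-2/d}$. For $A\ge C_1$, this contradicts the hypothesis of the proposition. \qed

\section{Second moment estimates: proof of Claims~\ref{cl:one} and~\ref{cl:two}}\label{sec:claims}

Here $d=2$ and all sites belong to $\Ze^2$. We use the classical Gaussian bounds
\begin{equation}\label{eq:gauss}
\frac1{C_0m}\,\e^{-C_0|x-y|^2/m}\,\ind_{\{|x-y|_1\le m\}}\le P^{2m}(x,y)\le\frac{C_0}m\,\e^{-|x-y|^2/(C_0m)} .
\end{equation}
We also use that the operator norm is monotone on kernels with non-negative entries.

\subsection{Proof of Claim~\ref{cl:one}}

Let $\lambda:=\tF_2/2$ and $\hat\Gamma:=\sum_{m\ge1}\e^{-\lambda m}P^{2m}$. We first show that $\|\sqrt V\,\hat\Gamma\sqrt V\|\ge1$. If not, the operator
\[
\sum_{N\ge0}\e^{-\lambda N}\big(P^2(1+V)\big)^N=\sum_{j\ge0}(\hat\Gamma V)^j(1+\hat\Gamma)
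\]
is bounded on $\ell^2$, and so its terms are uniformly bounded. The walk visits only $O(N^2)$ possible sites at time $2N$. Hence \eqref{eq:second} gives $\EE[W_N^2]=O(N\e^{\lambda N})$, which contradicts $\tF_2=2\lambda$.

Let $s:=\lceil\lambda^{-1-\delta/4}\rceil$ and $r^2:=\lambda^{-1-\delta/2}$. Define $\Gamma'(x,y):=\Gamma_s(x,y)\ind_{\{|x-y|\le r\}}$. Then $\hat\Gamma\le\Gamma'+\Gamma''$, where $\Gamma''$ is a symmetric non-negative kernel with row sums at most
\[
\sum_{m>s}\e^{-\lambda m}+\sum_{m\le s}\bP_0(|S_{2m}|>r)=o(1).
\]
Since $V\le1$, it follows that $\|\sqrt V\,\Gamma'\sqrt V\|\ge1-o(1)$.

By \eqref{eq:gauss}, $\Gamma_s\le C\log(1/\lambda)$. Moreover, for $|x-y|\le r$,
\[
\Gamma_t(x,y)-\Gamma_s(x,y)\ge\sum_{r^2\le m\le t}\frac cm\ge c'\delta\log(1/\lambda).
\]
So $\Gamma_t\ge(1+c''\delta)\Gamma'$ entrywise, and the claim follows. \qed

\subsection{Proof of Claim~\ref{cl:two}}

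In \eqref{eq:aj}, the difference $S-S'$ is a walk with kernel $P^2$, started at a point $x$ with $|x|_\infty\le2\sqrt t$. By \eqref{eq:gauss}, for large $t$,
\begin{equation}\label{eq:Gt}
\Gamma_t(x,y)\le C\log t\;\e^{-|x-y|^2/(C_0t)} .
\end{equation}

\textbullet\ \emph{Upper bound.} Let $B$ be a square of side $\lceil\sqrt t\rceil$. Then $\Gamma_t\ge c$ on $B\times B$. Testing \eqref{eq:normg} on the vector $\sqrt g\,\ind_B$ gives $\sum_{y\in B}g(y)\le C$. Together with \eqref{eq:Gt}, this yields $\sup_x\sum_y\Gamma_t(x,y)g(y)\le C\log t$. By the Markov property, $\sup_x\sum_y\Gamma_n(x,y)g(y)\le2Ck\log t$. Ordering the $j$ times in \eqref{eq:aj}, we obtain
\[
a_j\le\big(g(0)+2Ck\log t\big)^j .
\]

\textbullet\ \emph{Lower bound.} Let $f_j:=(\Gamma_tg)^j1$ and $D:=\sqrt g\,\Gamma_t\sqrt g$. We have $D^k\sqrt g=\sqrt g\,f_k$. The Schur test on the support of $g$ gives $(1+\eta)^k=\|D^k\|\le\sup_xf_k(x)$. Multiplication by $g$ and convolution with $P^2$ both preserve positive definiteness. So $f_k$ is positive definite, and
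\[
f_k(0)=\sup_xf_k(x)\ge(1+\eta)^k .
\]

The kernel $\Gamma_t(0,y)$ vanishes for $|y|_1>2t$. Let $M$ be a large universal integer, and compare \eqref{eq:Gt} with the lower bound in \eqref{eq:gauss} for $Mt/2\le m\le Mt$. This gives
\[
\Gamma_t(0,y)\le C\log t\;\Gamma_{Mt}(x,y)\qquad\text{for all }y\text{ and all }|x|_\infty\le2\sqrt t .
\]
In \eqref{eq:aj} with $j=k$, keep only the distinct times $m_1<\dots<m_k$ with $m_1\le Mt$ and $m_i-m_{i-1}\le t$ for $i\ge2$. These are all at most $n$ once $k\ge M$. Hence
\[
a_k\ge\min_{|x|_\infty\le2\sqrt t}\ \sum_y\Gamma_{Mt}(x,y)g(y)f_{k-1}(y)\ge\frac{f_k(0)}{C\log t},
\]
which completes the proof. \qed

\appendix

\section{Verification of the assumptions}\label{app}

\subsection{Bounded fields}

If $\kappa^{-1}\le w_x\le\kappa$, then Assumption~\ref{as:K} holds with $K=2\kappa$. If $|w_x-1|\le\eps/3$, then $\psi_x\le3$, and the inequality of Assumption~\ref{as:L} holds. This covers (E1).

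If $\omega$ is two-valued, centred and of variance one, then $w_x=1+s_\beta\,\omega_x$ with $s_\beta\sim\beta$. So $V=s_\beta^2h$, where $h$ is the covariance of $\omega$.

\subsection{A sufficient condition}

Suppose that, for some $M\ge2$ and all $\mu$,
\begin{equation}\label{eq:M}
\|\psi_0\|_4\le M,\qquad\|U_\mu\|_4\le M\|U_\mu\|_2 .
\end{equation}
H\"older's inequality gives $\|U_\mu\|_2\le M^2\|U_\mu\|_1$. It then gives Assumption~\ref{as:K} with $K=M^3$, and the inequality of Assumption~\ref{as:L} with $\eps=M^4\sqrt{V(0)}$. In the two cases below the bound on $\psi_0$ is immediate, so we only check the second condition in \eqref{eq:M}.

\subsection{Gaussian fields}

Let the log-weights have covariance $g$, and set $q_j:=\sum_{x,y}\mu(x)\mu(y)g(x-y)^j$. Then $q_j\ge0$ by positive definiteness, and $q_j\le g(0)^{j-2}q_2$ for $j\ge2$. We have $\EE[U_\mu^2]=\sum_{j\ge1}q_j/j!$. By hypercontractivity,
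\[
\|U_\mu\|_4^2\le\sum_{j\ge1}\frac{3^jq_j}{j!}\le9\,\e^{3g(0)}\,\EE[U_\mu^2].
\]
This covers (E2).

\subsection{Moving averages}

Let $\hat\lambda(s):=\log\EE[\e^{s\hat\omega}]$ and $h(x):=\sum_yh_0(y)h_0(x+y)$. Then $w_x=\prod_yw_{x,y}$, where $w_{x,y}$ is the normalized exponential of $\beta h_0(x-y)\hat\omega(y)$. A direct computation gives
\[
\log\big(1+V(x-x')\big)=\sum_y\int_0^{\beta h_0(x-y)}\!\!\int_0^{\beta h_0(x'-y)}\hat\lambda''(s+s')\,\mathrm ds'\,\mathrm ds .
\]
Since $\hat\lambda''$ is positive and continuous with $\hat\lambda''(0)=1$, we get $V\asymp\beta^2h$ for bounded $\beta$. Also, $V=(1+o(1))\beta^2h$ uniformly as $\beta\downarrow0$.

Enumerate the sites $y$. Then $U_\mu$ is the sum of the martingale increments
\[
D_y:=\sum_x\mu(x)(w_{x,y}-1)\prod_{y'<y}w_{x,y'},\qquad\|D_y\|_4\le C\beta\sum_x\mu(x)h_0(x-y).
\]
The inequalities of Burkholder and Minkowski give
\[
\|U_\mu\|_4^2\le C\sum_y\|D_y\|_4^2\le C'\beta^2\sum_{x,x'}\mu(x)\mu(x')h(x-x')\le C''\,\EE[U_\mu^2].
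\]
This covers (E3).

\end{document}
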